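\documentclass[10pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\EE{\mathbb E}
\def\tO{\widetilde O}
\newtheorem{stat}{Statement}[section]
\newtheorem{thm}[stat]{Theorem}
\newtheorem{lem}[stat]{Lemma}

\begin{document}

\title{The Broadcast Capacity of Large Line-of-Sight Networks:\\ Exact Order at Every SNR and a Sharp Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ nodes placed at random in a square of area $A$. Each node has power $P$ and a message for all the others, and propagation is line-of-sight. Haddad and L\'ev\^eque found the broadcast capacity $C_n$ of this network at low SNR up to factors $n^{\epsilon}$. We show that $C_n=\Theta(\log(1+G_nP))$, where $G_n=n^2A^{-3/2}+nA^{-1}\log n$, for every $P>0$ and every $A\ge\log^2n$. For $A=n$ and $P=n^{-\gamma}$ with any fixed $\gamma<1/2$, we determine the capacity up to a vanishing additive term: $C_n=\log(\kappa\sqrt n\,P)+o(1)$. The constant $\kappa$ is the value of an explicit variational problem for half-order integrals along lines. It is attained by a scheme in which nodes subtract what they have decoded and amplify what remains.
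\end{abstract}

\begin{IEEEkeywords}
wireless networks, broadcast capacity, line-of-sight propagation, beamforming, cut-set bound, random matrices
\end{IEEEkeywords}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
When power is scarce, the rate at which a wireless network can spread information to all its nodes depends on how well the nodes can align their signals. Scaling laws for cooperative broadcasting from one source were obtained in \cite{SG}. Under line-of-sight (LOS) propagation, beamforming between clusters was shown to be order-optimal on a line in \cite{MLO1}, and was applied to planar unicast traffic in \cite{MLO2}. Beamforming from regions of growing size was used in \cite{JS,SOJ} to reduce the number of rounds needed to deliver a message.

The closest work is that of Haddad and L\'ev\^eque \cite{HL1}. For $n$ nodes in a square of area $n$, their back-and-forth scheme achieves an aggregate broadcast rate of order $n^{-\epsilon}\min(\sqrt nP,1)$, and their upper bound is $n^{1/2+\epsilon}P$. In \cite{HL2} they treat all areas $A=n^\nu$, $\nu>0$, with the same precision. These bounds leave a factor $n^\epsilon$ open, and they move apart polynomially once $\sqrt nP$ is a positive power of $n$. General approximations for Gaussian networks \cite{ADT} do not close the gap, since their additive error grows with the number of nodes.

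We prove two results. First, for every $A\ge\log^2n$, with high probability and simultaneously for all $P>0$,
\begin{equation}\label{eq:main1}
\log(1+c\,G_nP)\le C_n\le\frac n{n-1}\log(1+C\,G_nP),\qquad G_n=\frac{n^2}{A^{3/2}}+\frac{n\log n}{A}.
\end{equation}
This gives the capacity within a constant factor at every power, and within an additive constant whenever $G_nP\le e^n$. In the regime $A=n$, $P=O(n^{-1/2})$ of \cite{HL1}, it reads $C_n=\Theta(\sqrt nP)$. Second, for $A=n$ and $n^{-1/2+\epsilon}\le P\le n^{1/\epsilon}$,
\begin{equation}\label{eq:main2}
C_n=\log(\kappa\sqrt n\,P)+o(1),
\end{equation}
with $\kappa$ defined in \eqref{eq:kappa}. This range includes the low SNR values $P=n^{-\gamma}$, $0<\gamma<1/2$. For smaller $P$ our upper bound still holds with the constant $\kappa$, but we match it only up to a constant factor.

Sections \ref{sec:df} and \ref{sec:af} describe the schemes behind \eqref{eq:main1} and \eqref{eq:main2}, and Section \ref{sec:opt} proves the upper bounds. Unlike \cite{HL1}, we do not go through the spectral norm of the whole channel matrix $H$. For $A=n$, the closest two nodes are at distance of order $n^{-1/2}$, so $\Vert H\Vert^2\ge n^{1-\epsilon}$ with probability tending to one. The norm estimate of \cite{HL1} therefore has to be read with close pairs removed, and we do not rely on it.

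%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model}\label{sec:model}
We use the model and units of \cite{HL1,HL2}. The positions $x_1,\dots,x_n$ are independent and uniform in $[0,L]^2$, and are known to all nodes. Put $A=L^2$, $\rho=n/A$ and $r_{jk}=|x_j-x_k|$, so that $G_n=\rho^2L+\rho\log n$. At each time, node $j$ receives
$$
Y_j=\sum_k h_{jk}X_k+Z_j,\qquad h_{jk}=\frac{\exp(2\pi i r_{jk})}{r_{jk}}\quad(j\ne k),\qquad h_{jj}=0,
$$
where the noises are i.i.d.\ $\mathcal{CN}(0,1)$. The $j$-th row of $H=(h_{jk})$ is written $h_j$. A node's input depends on its own message and its past outputs, and has power at most $P$ on average over the code. Each node has an independent message of rate $R_n/n$, which all nodes must decode. The broadcast capacity $C_n$ is the supremum of the achievable $R_n$, in nats. As in the upper bound of \cite{HL1}, nodes may listen while transmitting.

``With high probability'' means with probability $1-O(n^{-p})$ over the positions, for any prescribed $p$. The positive constants $c,C$ may change from line to line. They may depend on $p$ and on other parameters declared fixed, but never on $n$, $A$ or $P$. We write $\tO(t)$ for a quantity of modulus at most $Ct\log^Cn$. We also write $e_\theta(x)=e^{2\pi i\theta\cdot x}$ and $\hat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}dx$. All codebooks are independent and Gaussian. As usual, we analyze each decoding step assuming that the earlier ones were correct, and a node that exhausts its energy budget stays silent.

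Let us now define $\kappa$. Put $\Omega=[0,1]^2$. For a unit vector $\theta$ let
$$
V_\theta f(x)=\int_0^\infty f(x-t\theta)\,\frac{dt}{\sqrt t}.
$$
An \emph{admissible family} consists of finitely many unit vectors $\theta_l$ and complex functions $\phi_l\in C_c^\infty((0,1)^2)$ such that the vector $\phi(x)=(\phi_l(x))_l$ has Euclidean norm at most $1$ everywhere. With $V\phi=(V_{\theta_l}\phi_l)_l$, set
\begin{equation}\label{eq:kappa}
v_\phi(x)=|V\phi(x)|^2-|\langle V\phi(x),\phi(x)\rangle|^2,\qquad \kappa=\sup_{\text{admissible}}\ \min_{x\in\Omega}v_\phi(x).
\end{equation}
Here $\phi_l$ is the amplitude of a beam sent in direction $\theta_l$, and $V_{\theta_l}\phi_l$ is the field it creates. The subtracted term accounts for what a node can predict from its own transmission.

Young's inequality gives $\min v_\phi\le\int_\Omega|V\phi|^2\le4\sqrt2$. On the other hand, fix a nonzero $g\ge0$ in $C_c^\infty((0,1)^2)$. By compactness there are finitely many directions, none parallel to an axis, with
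\begin{equation}\label{eq:bump}
\sum\nolimits_l|V_{\theta_l}g|^2>0\quad\text{on }\Omega .
\end{equation}
Taking every $\phi_l$ to be a small multiple of $g$ gives $\min v_\phi>0$. Hence $0<\kappa\le4\sqrt2$.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Expanding Beamforming Strategy}\label{sec:df}
{\bf Scheme Description.} Each source is served during a fraction $1/n$ of the time.

\textbf{Phase 1. Direct Transmission.} The source spends the power it has saved to reach a small square containing it.

\textbf{Phase 2. Doubling.} The rectangle of nodes that have decoded beamforms to an adjacent copy of itself, and this is repeated until the network is covered. As in \cite{MLO2,HL1}, beams are formed by strips whose width is about the square root of their length. Here all strips carry the same message with independent codebooks, so they need not be separated. The doublings are pipelined and cost no extra time.

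\begin{thm}\label{thm:df}
Let $A\ge\log^2n$. With high probability, $C_n\ge\log(1+cG_nP)$ for all $P>0$. Half of this rate is achievable with half-duplex nodes.
\end{thm}

The pipelining is the multilevel decode-and-forward of \cite{XK,KGG}. The Appendix proves the form we need.

\begin{lem}\label{lem:layers}
Let $\{s\}=S_0\subset\dots\subset S_m=\{1,\dots,n\}$, and for $0\le l<m$ let $Q_l$ be a covariance matrix supported on $S_l\times S_l$. Suppose that $\sum_{l:\,j\notin S_l}h_jQ_lh_j^\dagger\ge\beta$ for every $j\ne s$. Then $s$ can broadcast at any rate below $\log(1+\beta)$, with node $k$ using power $\sum_l(Q_l)_{kk}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:df}]
It suffices to achieve $\beta=c\rho^2LP$ and $\beta=c\rho P\log n$ separately.

\emph{The term $\rho^2L$.} Let $\Lambda$ be a large constant. We may assume $\Lambda L\le n$, since otherwise $\rho^2L<\Lambda\rho$ and the other term dominates. Halve the square along the two axes alternately, until reaching squares of side $a_*$ with $\Lambda L\le\rho a_*^2<4\Lambda L$. There are $O(\log n)$ levels. Each rectangle $E$ produced has a sibling $E'=E+a\theta$, where $\theta$ is parallel to an axis and $a\ge a_*$ is the side of $E$ along $\theta$. The other side of $E$ is $a$ or $2a$.

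Cut $E\cup E'$ into equal strips parallel to $\theta$, of width $w$ between $\frac12\min(a,\sqrt{a/8})$ and $\min(a,\sqrt{a/8})$. The transmitters of a strip are its nodes in the half of $E$ farther from $E'$. Their expected number is
$$
\rho aw/2\ge c\min(\rho a_*^2,\rho a_*^{3/2})\ge c\min(\Lambda\log n,n^{1/4}),
$$
because $L\ge\log n$ and $\rho a_*^{3/2}=(\rho a_*^2)^{3/4}\rho^{1/4}\ge(nL)^{1/4}$. There are $O(n\log n)$ strips in all. By Chernoff's bound, for large $\Lambda$, all these numbers and the populations of all the rectangles are within a factor $2$ of their means with high probability.

Let transmitter $k$ send $e_\theta(x_k)$ times a Gaussian symbol of variance $p_E$, the symbols of different strips being independent. If $j\in E'$ is in the same strip as $k$, then
$$
0\le r_{jk}-\theta\cdot(x_j-x_k)\le w^2/a\le1/8,\qquad r_{jk}\le3a .
$$
The signals of this strip thus reach $j$ with phases in an arc of length $\pi/4$, and deliver power at least $cp_E\rho^2w^2$. The other strips only add power. So $p_E=C\beta/(\rho^2\min(a,a^2))$ delivers power $\beta$ to all of $E'$.

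For a source $s$, apply Lemma \ref{lem:layers} to the chain of rectangles containing $s$. In the layer $S_0$ the source uses power $nP/2$. This delivers at least $nP/(4a_*^2)\ge\rho^2LP/(16\Lambda)$ throughout its smallest square. A rectangle $E$ is used only for the sources inside it, that is, for a fraction $O(\rho a^2/n)$ of the time. The average relaying power of any node is therefore at most
$$
\frac{C\beta}{\rho n}\sum_{\text{levels}}\max(a,1)\le\frac{C\beta(L+\log n)}{\rho n}\le\frac{C\beta}{\rho^2L}.
$$
This is below $P/2$ for $\beta=c\rho^2LP$.

\emph{The term $\rho\log n$.} Order the nodes by distance from $s$, and let each layer add one node. Only the added node transmits in that layer, with power $nP/2$ if it is $s$ and $P/2$ otherwise. Nodes within distance $Ln^{-1/4}$ of $s$ receive power at least $\rho P\sqrt n/2$ from $s$.

Let $j$ be any other node. For each power of two $t\in[Ln^{-1/3},Ln^{-1/4}]$, consider the disc of radius $t/4$ whose center lies on the segment $[x_j,x_s]$ at distance $t$ from $x_j$. These discs are disjoint, and their nodes precede $j$. Each disc contains a dyadic subsquare of the network of side at least $t/16$. With high probability all dyadic subsquares of side at least $Ln^{-1/3}/16$ have at least half their expected population. Each disc then contributes $c\rho P$, and the total is $c\rho P\log n$.

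\emph{Half-duplex nodes.} The counting estimates hold separately for the nodes of odd and of even index, so the covariances can be built from either class. Split every block in two. The source and the odd nodes transmit in the first half, and the source and the even nodes in the second. Each node decodes from the half in which it is silent.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subtract-and-Forward Beamforming Strategy}\label{sec:af}
In this section $A=n$, so $L=\sqrt n$. To reach the constant $\kappa$, we let almost all nodes beamform a message \emph{before} they can decode it.

{\bf Scheme Description.} The traffic is split into $q=\lceil\log^3n\rceil$ parts. Each part is assigned a class of thin horizontal strips.

\textbf{Phase 1. Sharing in Columns.} Messages are shared by multi-hop within narrow vertical columns.

\textbf{Phase 2. Spreading along Strips.} Horizontal beams deliver each part to its class. All classes work in parallel, so this takes negligible time.

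\textbf{Phase 3. Subtract and Forward.} The classes take turns. The current class sends a weak signal, shaped so that each node hears the very symbol it should transmit next. A node decodes the previous message, subtracts it, and amplifies the remainder.

\begin{thm}\label{thm:af}
Let $A=n$ and fix $\epsilon>0$. With high probability, for all $n^{-1/2+\epsilon}\le P\le n^{1/\epsilon}$,
$$
C_n\ge\log(\kappa\sqrt n\,P)-\epsilon .
$$
\end{thm}

We need three lemmas, all proved in the Appendix. Call a node \emph{isolated} if no other node is within distance $1/\log n$. Let $\mathcal I$ be the set of isolated nodes and $\Pi$ the coordinate projection onto $\mathcal I$. Fix a smooth $a_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$, and put
$$
\Gamma(x)=\big(a_0(|x|/L)-a_0(|x|)\big)\frac{e^{2\pi i|x|}}{|x|},\qquad \mu(s)=\int_0^\infty a_0(t)e^{-2\pi its}\frac{dt}{\sqrt t}.
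$$
The function $\mu$ is bounded, Lipschitz and vanishes at infinity. Note that $h_{jk}=\Gamma(x_j-x_k)$ unless $0<r_{jk}<3$.

\begin{lem}\label{lem:kernel}
Uniformly in $\xi$,
\begin{align}
\hat\Gamma(\xi)&=e^{i\pi/4}\sqrt L\,\mu\big(L(|\xi|-1)\big)+O(1),\label{eq:F1}\\
(1+|\xi|^2)^2|\hat\Gamma(\xi)|&\le C\min\big(\sqrt L,\ 1+||\xi|-1|^{-1/2}\big).\label{eq:F2}
\end{align}
With high probability the following hold. For every continuous $g\in L^2(\mathbb R^2)$,
\begin{equation}\label{eq:S}
\big\Vert(g(x_j-x_k))_{j,k}\big\Vert\le C\log^2n\,\sup\nolimits_\xi(1+|\xi|^2)^2|\hat g(\xi)|.
\end{equation}
The matrix $H-(\Gamma(x_j-x_k))_{j,k}$, restricted to isolated rows or to isolated columns, has norm $\tO(1)$. Finally, $\Vert H\Pi\Vert=\tO(\sqrt L)$ and $\max_j|h_j\Pi|=\tO(1)$.
\end{lem}

A deterministic smooth function $u$ supported in $[1,L-1]^2$ is called \emph{$\theta$-regular at scale $\ell$}, where $n^c\le\ell\le L$, if its support has extent $O(\ell)$ in direction $\theta$ and $\partial_\theta^a\partial_{\theta^\perp}^bu=\tO(\ell^{-a}L^{-b})$ for all fixed $a,b\ge0$. Put $\pi_0=\exp(-\pi/\log^2n)=1-o(1)$.

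\begin{lem}\label{lem:field}
If $u$ is $\theta$-regular, then with high probability, for all $j$,
\begin{equation}\label{eq:one}
\sum_{k\in\mathcal I}h_{jk}\,(ue_\theta)(x_k)=\pi_0e^{i\pi/4}e_\theta(x_j)\,V_\theta u(x_j)+\tO(1).
\end{equation}
If $u,u'$ are $\theta$-regular at scale $L$ and their supports are at distance at least $3$, then with high probability, for all $j$,
\begin{equation}\label{eq:two}
\sum_{k,k'\in\mathcal I}h_{jk'}\,u'(x_{k'})\,h_{k'k}\,(ue_\theta)(x_k)=i\pi_0^2\,e_\theta(x_j)\,V_\theta(u'V_\theta u)(x_j)+\tO(\sqrt L).
\end{equation}
\end{lem}

\begin{lem}\label{lem:seed}
For every $0<\kappa'<\kappa$ there are finitely many non-horizontal directions $\theta_l$ and functions $f_l,\chi\in C_c^\infty((0,1)^2)$, with $0\le\chi\le1$, such that $\phi_l=V_{\theta_l}f_l$ and $y_l=V_{\theta_l}(\chi\phi_l)$ satisfy
$$
0<|\phi(x)|<1,\qquad \min_{d\in\mathbb C}|y(x)-d\phi(x)|^2>\kappa'\qquad\text{for all }x\in\Omega .
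$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:af}]
Assume $\epsilon\le1/2$. The target rate $R$ is $O(\log n)$. Times, energies and amounts of information below are measured per channel use of the whole code.

Let $z=\lfloor n^{\epsilon/10}\rfloor$, and choose the integer $m=O(1)$ with $\ell_0=Lz^{-m}\in[z^2,z^3)$. Partition $[0,L]$ into nested intervals of lengths $\ell_l=z^l\ell_0$, $0\le l\le m$. Fix nonzero smooth functions $\psi_0,\psi_1,\ldots$ with values in $[0,1]$ and supports in $(0,1)$, such that $\psi_l=1$ near the support of $\psi_{l+1}$. For each class $\sigma\in\{0,\dots,q-1\}$ and $x=(x^{(1)},x^{(2)})\in\Omega$, put
$$
\psi_{\sigma,l}(x)=\sum_{a\in\mathbb Z}\psi_l(q^5x^{(2)}-\sigma-aq).
$$
Different classes have disjoint supports. Lemma \ref{lem:field} will be applied to polynomially many functions with uniform constants, so a union bound covers all of them.

\emph{Phase 1.} Tile the network by cells of side $\ell_0$. With high probability each has between $\ell_0^2/2$ and $2\ell_0^2$ nodes. Choose one node per cell, give it power $\ell_0^2$, and schedule the cells by their two indices modulo $4$. A listener in the same or an adjacent cell sees signal power at least $c$ and interference $O(\log n)$. So the rate $c/\log n$ is achievable.

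The messages originating in one column of cells amount to $O(R\ell_0/L)$ nats. They reach the whole column once every cell in it has relayed each of them. This takes time $O(R\ell_0\log n/L)$ and energy $O(R\ell_0^3\log n/L)=o(P)$ per node. The pooled messages of each column are then split into $q$ equal parts.

\emph{Phase 2.} The columns take turns. Let $I_0\subset\dots\subset I_m=[0,L]$ be the intervals containing the base of the current column. We maintain the following property: before stage $l$, all nodes with $x^{(1)}\in I_l$ and $\psi_{\sigma,l}(x/L)\ne0$ know part $\sigma$. In stage $l<m$, for all $\sigma$ at once, the isolated nodes send a codeword for part $\sigma$ with coefficients
$$
\sqrt{z/\ell_l}\,(u_\sigma e_\theta)(x_k),\qquad u_\sigma(x)=\psi_0\Big(\frac{x^{(1)}-\min I_l}{\ell_l}\Big)\psi_{\sigma,l}(x/L),
$$
first for $\theta=(1,0)$ and then for $\theta=(-1,0)$.

Consider a node with $x^{(1)}\in I_{l+1}\setminus I_l$ and $\psi_{\sigma,l}(x/L)=1$. For one of the two directions, $V_\theta u_\sigma(x)\ge c\ell_l/\sqrt{\ell_{l+1}}=c\sqrt{\ell_l/z}$, while $V_\theta u_{\sigma'}(x)=0$ for $\sigma'\ne\sigma$. By \eqref{eq:one} and $\ell_l\ge z^2$, its signal power is at least $c$ and its interference is $\tO(1/z)$. It decodes at a constant rate, which maintains the property.

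A stage takes time $O(R\ell_0/(Lq))$, so the whole phase takes $O(R/q)=O(\log^{-2}n)$. A node takes part in stage $l$ for at most $\ell_l/\ell_0$ columns, with power at most $z/\ell_l$. Its energy is thus $O(z/L)=o(P)$. At the end, all nodes with $\psi_{\sigma,m}(x/L)\ne0$ know part $\sigma$ of every column.

\emph{Phase 3: the beams.} Fix $\sigma$ and $\kappa'<\kappa$, and take the functions of Lemma \ref{lem:seed}. Put
$$
\Psi=q\,\psi_{\sigma,m}\Big/\!\int\psi_m,\qquad \tilde\chi=\chi\,(1-\psi_{\sigma,m-1}),\qquad K^2=LP/q^3\to\infty .
$$
Define a matrix $F$ and a diagonal matrix $D$, whose rows vanish outside $\mathcal I$, by
$$
F_{kl}=\frac K{\sqrt L}\,(f_l\Psi)(x_k/L)\,e_{\theta_l}(x_k),\qquad D_{kk}=\frac{\sqrt P}K\,\tilde\chi(x_k/L)\qquad(k\in\mathcal I).
$$
The functions $(f_l\Psi)(\cdot/L)$ and $\tilde\chi(\cdot/L)$ are regular at scale $L$, and their supports are at distance at least $cL/q^5$.

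Let $B=O(q)$ be a function of $x^{(2)}$ with period $q^{-4}$ and mean zero. Along a fixed non-horizontal direction $\theta$ it has a primitive of size $O(q^{-3})$. Splitting the integral at $t=q^{-4}$ and integrating by parts gives $V_\theta(fB)=O(1/q)$ for any fixed $f\in C_c^\infty$. Now $\Psi$ has mean $1$ and $\psi_{\sigma,m-1}$ has mean $O(1/q)$. Hence $V_{\theta_l}(f_l\Psi)=\phi_l+O(1/q)$ and $V_{\theta_l}(\chi\psi_{\sigma,m-1})=O(1/q)$ on $\Omega$. Since $\chi\psi_{\sigma,m-1}\ge0$, it follows that $V_{\theta_l}(\tilde\chi V_{\theta_l}(f_l\Psi))=y_l+O(1/q)$.

We have $V_\theta[f(\cdot/L)]=\sqrt L\,(V_\theta f)(\cdot/L)$. So by Lemma \ref{lem:field}, the matrices $U=HF$ and $W=HDU$ satisfy, uniformly in $j$,
$$
U_{jl}=e^{i\pi/4}K\,e_{\theta_l}(x_j)\big(\phi_l(x_j/L)+o(1)\big),\qquad W_{jl}=i\sqrt{LP}\,e_{\theta_l}(x_j)\big(y_l(x_j/L)+o(1)\big).
$$
The phases $e_{\theta_l}(x_j)$ are the same in both. By Lemma \ref{lem:seed} and compactness, the rows therefore satisfy
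\begin{equation}\label{eq:rows}
cK^2\le|U_j|^2\le(1-c)K^2,\qquad \min_d|W_j-dU_j|^2\ge\kappa'LP .
\end{equation}

\emph{Phase 3: the code.} Transmit in frames of $T=\lceil\sqrt{\log n}\,\rceil$ long blocks. Message $w_b$ is encoded into a codeword $s_b$ whose symbols are $\mathcal{CN}(0,I)$ vectors indexed by $l$. Starting from $s_0=0$ and $\tilde Y_0=0$, the nodes apply, symbol by symbol,
$$
X_b=Fs_b+D\tilde Y_{b-1},\qquad \tilde Y_b=Y_b-Ws_{b-1}\qquad(1\le b\le T).
$$
The nodes with a nonzero row of $F$ know all the $w_b$ from Phase 2. Node $j$ can form $(\tilde Y_b)_j$ provided it has decoded $w_{b-1}$ by the end of block $b$. By induction,
$$
\tilde Y_b=Us_b+N_b,\qquad N_b=Z_b+HDN_{b-1},\qquad N_0=0 .
$$
Lemma \ref{lem:kernel} gives $\Vert HD\Vert=\tO(1)$ and $|h_jD|^2=\tO(1/L)$. The noise may grow from block to block, but frames are short enough that
\begin{equation}\label{eq:noise}
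\EE|(N_b)_j|^2\le1+|h_jD|^2\sum_{t<T}\Vert HD\Vert^{2t}\le1+\frac{(\log n)^{CT}}L=1+o(1).
\end{equation}
By \eqref{eq:rows} and \eqref{eq:noise}, a forwarding node uses power at most $(1-c+o(1))P$. A node with a nonzero row of $F$ does not forward, and uses power $O(K^2q^2/L)=O(P/q)$. Together with Phases 1 and 2, the power constraint holds.

For $b<T$, node $j$ decodes $w_b$ at the end of block $b+1$ from the pair
$$
(\tilde Y_b)_j=U_js_b+(N_b)_j,\qquad (Y_{b+1})_j=W_js_b+U_js_{b+1}+(N_{b+1})_j .
$$
The terms not involving $s_b$ form a Gaussian noise vector independent of $s_b$. By Hadamard's inequality its covariance has determinant at most $(1+o(1))(1+|U_j|^2)$. The covariance of the signal has determinant $|U_j|^2\min_d|W_j-dU_j|^2$. By \eqref{eq:rows}, the mutual information is at least $\log(\kappa'LP)-o(1)$.

The last message $w_T$ is decoded from $(\tilde Y_T)_j$ alone, at rate $\log(cK^2)=\log(LP)-O(\log\log n)$. The average over the frame is still $\log(\kappa'LP)-o(1)$. The classes share Phase 3 equally. Phases 1 and 2 take time $O(\log^{-2}n)$, which costs $o(1)$ in rate. Choosing $\kappa'$ close to $\kappa$ completes the proof.
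\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimality of the Schemes}\label{sec:opt}
Together with Theorems \ref{thm:df} and \ref{thm:af}, the next result gives \eqref{eq:main1} and \eqref{eq:main2}.

\begin{thm}\label{thm:ub}
With high probability, the following hold for all $P>0$.

(a) If $A\ge\log^2n$, then $C_n\le\frac n{n-1}\log(1+CG_nP)$.

(b) If $A=n$ and $\epsilon>0$ is fixed, then $C_n\le\frac n{n-1}\log(1+(\kappa+\epsilon)\sqrt n\,P)$.
\end{thm}

We start from the cut-set bound around one node, keeping the conditioning on that node's input.

\begin{lem}\label{lem:cut}
For any fixed positions there is a random vector $X$ with $\EE|X_k|^2\le1$ for all $k$ such that
$$
\tfrac{n-1}n\,C_n\le\log\big(1+P\min_j\min_{d\in\mathbb C}\EE|(HX)_j-dX_j|^2\big).
$$
\end{lem}

\begin{proof}
Consider a code of length $N$. Node $j$ must learn $n-1$ messages, and $X_j[t]$ is determined by its own message and its past outputs. Fano's inequality and the chain rule give, for every $d$,
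$$
\tfrac{n-1}nR_n-o_N(1)\le\frac1N\sum_t\big(h(Y_j[t]-dX_j[t])-h(Z_j[t])\big)\le\log\Big(1+\frac1N\sum_t\EE|(HX[t])_j-dX_j[t]|^2\Big).
$$
Let $N\to\infty$ and $R_n\to C_n$. Take for $\EE XX^\dagger$ a limit point of $\frac1{NP}\sum_t\EE X[t]X[t]^\dagger$.
\end{proof}

The next two lemmas are proved in the Appendix. The first follows the method of Rudelson and Vershynin \cite{RV} for cut norms of random submatrices. The second shows that the boundary of $\Omega$ does not affect $\kappa$.

\begin{lem}\label{lem:cutnorm}
Let $L\ge1$ and $r_*=\rho^{-1/2}/4$. Let $H'$ be $H$ with the entries having $r_{jk}\le r_*$ set to zero. With high probability, $\Vert H'\Vert_{\infty\to1}\le Cn\sqrt{G_n}$.
\end{lem}

\begin{lem}\label{lem:boundary}
If an admissible family has $v_\phi\ge g$ on $[\delta,1-\delta]^2$, where $0<\delta<1/8$, then for all $0<t<1$,
$$
\kappa\ge\min\Big\{(1-t)g,\ \frac t{512}\Big\lfloor\log_4\frac1{2\delta}\Big\rfloor\Big\}.
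$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:ub}]
The number of nodes having another node within distance $r$ has mean at most $\pi\rho r^2n$. Moving one node changes it by $O(1)$, since the nodes without such a neighbor are $r$-separated. By McDiarmid's inequality it is at most $\pi\rho r^2n+n^{2/3}$ with high probability. So at least $n/2$ rows of $H'$ and $H$ coincide, and for $A=n$ all but $o(n)$ nodes are isolated.

\emph{Part (a).} Grothendieck's inequality states that $\sum_j\Vert\sum_kh'_{jk}X_k\Vert\le C\Vert H'\Vert_{\infty\to1}$ for vectors $X_k$ in the unit ball of any Hilbert space. Apply it in $L^2$ to the variables of Lemma \ref{lem:cut}. By Lemma \ref{lem:cutnorm}, one of the $n/2$ common rows has $\EE|(HX)_j|^2\le CG_n$. Now take $d=0$.

\emph{Part (b).} Take $X$ from Lemma \ref{lem:cut}, and put $g=L^{-1}\min_j\min_d\EE|(HX)_j-dX_j|^2$. We build from $X$ an admissible family of value nearly $g$. Expectations are over $X$, and all error terms are uniform in its law.

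\emph{Step 1: a sampling inequality.} Let $z_j=x_j/L$, and let $\mathcal A_a=\{\xi:||\xi|-L|\le a\sqrt L\}$ for $a=1,2$. We use the following form of Rudelson's inequality \cite[Lemma 1]{Ol}. If $u_1,\dots,u_n$ are i.i.d.\ in a separable Hilbert space, $\Vert u_1\Vert\le M$ and their second moment operator $\Sigma$ has norm at most $1$, then
$$
\mathbb P\Big(\Big\Vert\frac1n\sum_ku_ku_k^\dagger-\Sigma\Big\Vert\ge t\Big)\le(2n)^2\exp\Big(-\frac{nt^2}{16M^2+8M^2t}\Big).
$$
Take $u_k(\xi)=e^{-2\pi i\xi\cdot z_k}$ in $L^2(\mathcal A_2)$. Then $M^2=8\pi n^{3/4}$, and $\Vert\Sigma\Vert\le1$ by Plancherel's theorem. With $t=n^{-1/10}$ we get, with high probability, for all $(c_k)$ and all $f$,
\begin{equation}\label{eq:LS}
\int_{\mathcal A_2}\Big|\frac1n\sum_kc_ke^{-2\pi i\xi\cdot z_k}\Big|^2d\xi\le\frac{1+o(1)}n\sum_k|c_k|^2,\qquad
\frac1n\sum_j\Big|\int_{\mathcal A_2}f(\xi)e^{2\pi i\xi\cdot z_j}d\xi\Big|^2\le(1+o(1))\Vert f\Vert_2^2 .
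\end{equation}

\emph{Step 2: the propagating field.} Put $\nu=\frac1n\sum_kX_k\delta_{z_k}$, and define $\Phi$ by $\hat\Phi=m\hat\nu$, where
\begin{equation}\label{eq:m}
m(\xi)=e^{-i\pi/4}L^{-1/2}\,\hat\Gamma(\xi/L)\,1_{\mathcal A_1}(\xi)=\mu(|\xi|-L)+o(1).
\end{equation}
The last equality is uniform in $\xi$, by \eqref{eq:F1}. By \eqref{eq:LS}, both $\EE\Vert\hat\Phi\Vert_2^2$ and $\frac1n\sum_j\EE|\Phi(z_j)|^2$ are $O(1)$. Without the indicator in \eqref{eq:m}, $\Phi(z_j)$ would equal $e^{-i\pi/4}L^{-1/2}\sum_k\Gamma(x_j-x_k)X_k$. By \eqref{eq:F2} and \eqref{eq:S}, the discarded frequencies of $\Gamma$ give a matrix of norm $\tO(L^{1/4})$. Lemma \ref{lem:kernel} therefore yields
\begin{equation}\label{eq:approx}
\frac1n\sum_{j\in\mathcal I}\EE\big|e^{-i\pi/4}L^{-1/2}(HX)_j-\Phi(z_j)\big|^2=o(1).
\end{equation}

Fix a small $\delta>0$ and a real smooth $\omega$ supported in the disc of radius $\delta$ about the origin, with $\int\omega^2=1$. Write $\omega_j=\omega(z-z_j)$. By Hoeffding's inequality on a net, with high probability $\frac1n\sum_j\omega_j^2\le1+o(1)$ uniformly in $z$, with asymptotic equality on $\Omega_\delta=[\delta,1-\delta]^2$. Define the bounded quantities
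$$
y(z)=\frac1n\sum_j\omega_j^2\,\EE|\Phi(z_j)|^2,\qquad b(z)=\frac1n\sum_j\omega_j^2\,\EE\big[\Phi(z_j)\overline{X_j}\big].
$$
Use $d=e^{i\pi/4}\sqrt L\,b(z)$ in the definition of $g$, and average over $j\in\mathcal I$ with weights $\omega_j^2$. By \eqref{eq:approx}, for $z\in\Omega_\delta$,
\begin{equation}\label{eq:g}
g\le\frac1n\sum_j\omega_j^2\,\EE|\Phi(z_j)-b(z)X_j|^2+o(1)\le y(z)-|b(z)|^2+o(1).
\end{equation}

\emph{Step 3: decomposition into beams.} We use the windowed Fourier transform
$$
\nu_\eta(z)=\int\omega(z-z')e^{-2\pi i\eta\cdot z'}\nu(dz')=\int\hat\nu(\eta+\zeta)\,\hat\omega(\zeta)e^{2\pi i\zeta\cdot z}d\zeta,
$$
and define $\Phi_\eta$ in the same way. Fourier inversion gives $\omega_j\Phi(z_j)=\int\Phi_\eta(z)e^{2\pi i\eta\cdot z_j}d\eta$. Since $\hat\Phi$ is supported in $\mathcal A_1$ and $\hat\omega$ decays faster than any power, the region $\eta\notin\mathcal A_2$ contributes $o(1)$ in mean square, uniformly in $j$ and $z$. With \eqref{eq:LS} we obtain, uniformly in $z$,
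\begin{equation}\label{eq:gram}
\int_{\mathcal A_2}\!\EE|\nu_\eta|^2d\eta\le1+o(1),\qquad y\le\int_{\mathcal A_2}\!\EE|\Phi_\eta|^2d\eta+o(1),\qquad b=\int_{\mathcal A_2}\!\EE\big[\Phi_\eta\overline{\nu_\eta}\big]d\eta+o(1).
\end{equation}
All three integrals are $O(1)$.

For $\eta\in\mathcal A_2$ put $\theta=\eta/|\eta|$, $\tau_\eta(z)=e^{2\pi i(|\eta|-L)\theta\cdot z}$ and $\phi_\eta=\tau_\eta\nu_\eta$. The function $\phi_\eta$ is smooth and supported in $[-\delta,1+\delta]^2$. For $z\in\Omega_\delta$, only $t\le2$ contributes to $V_\theta\phi_\eta(z)$, so we may insert $a_0(t)$. This gives
$$
\overline{\tau_\eta}V_\theta\phi_\eta(z)-\Phi_\eta(z)=\int\big[\mu(|\eta|-L+\theta\cdot\zeta)-m(\eta+\zeta)\big]\,\hat\nu(\eta+\zeta)\,\hat\omega(\zeta)e^{2\pi i\zeta\cdot z}d\zeta .
$$
The bracket is bounded. For fixed $\zeta$ it tends to zero uniformly in $\eta\in\mathcal A_2$, by \eqref{eq:m} and $|\eta+\zeta|=|\eta|+\theta\cdot\zeta+O(|\zeta|^2/L)$. Also $\int_{\mathcal A_2}\EE|\hat\nu(\eta+\zeta)|^2d\eta\le1+o(1)$ for all $\zeta$, by \eqref{eq:LS}. Minkowski's inequality and dominated convergence give
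\begin{equation}\label{eq:beam}
\sup_{z\in\Omega_\delta}\int_{\mathcal A_2}\EE\big|V_\theta\phi_\eta(z)-\tau_\eta(z)\Phi_\eta(z)\big|^2d\eta=o(1).
\end{equation}

\emph{Step 4: an admissible family.} The expectations above depend only on $\EE XX^\dagger$, which is a finite sum of rank-one matrices. For each $n$, the integrals over $\eta$ are uniform limits of Riemann sums. So \eqref{eq:g}--\eqref{eq:beam} give a finite family with $|\phi|^2\le1+o(1)$ everywhere, and with $|V\phi|=O(1)$ and $v_\phi\ge g-o(1)$ on $\Omega_\delta$.

Divide $\phi$ by $1+o(1)$ and rescale $[-2\delta,1+2\delta]^2$ onto $\Omega$. The result is admissible, and has $v_\phi\ge(g-o(1))/(1+4\delta)$ on $\Omega_{3\delta}$. Apply Lemma \ref{lem:boundary}, choosing first $t$ and then $\delta$ small in terms of $\epsilon$. The second term of the minimum then exceeds $\kappa$, so $g\le\kappa+\epsilon$ for large $n$.
\end{proof}

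%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
For broadcasting, a random LOS network behaves like a single Gaussian link with power gain of order $\rho^2L+\rho\log n$, at every power and for every $A\ge\log^2n$. At unit density and $P=n^{-\gamma}$, $\gamma<1/2$, the gain is $(\kappa+o(1))\sqrt n$ and the cut-set bound is asymptotically attained. We have not found a closed form for $\kappa$. We also leave open the exact constant for $\gamma\ge1/2$, where the weak signal of Section \ref{sec:af} falls below the noise.

%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\begin{proof}[Proof of Lemma \ref{lem:layers}]
In block $b$, layer $l$ sends a codeword for message $w_{b-l}$ with i.i.d.\ $\mathcal{CN}(0,Q_l)$ symbols. The layers are added, and each pair $(b,l)$ has its own codebook. A node $j\in S_u\setminus S_{u-1}$ decodes $w_b$ at the end of block $b+u-1$, which is before it has to send it. At that time it knows all earlier messages.

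For $l<u$, the node removes the layers above $l$ from block $b+l$ and treats the layers below $l$ as noise. With $\sigma_l=h_jQ_lh_j^\dagger$, these $u$ independent observations carry mutual information
$$
\sum_{l<u}\log\frac{1+\sigma_0+\dots+\sigma_l}{1+\sigma_0+\dots+\sigma_{l-1}}=\log\Big(1+\sum_{l<u}\sigma_l\Big)\ge\log(1+\beta).
$$
The $m$ extra blocks are negligible when the number of messages is large.
\end{proof}

The following estimate is used for both Lemma \ref{lem:kernel} and Lemma \ref{lem:cutnorm}.

\begin{lem}\label{lem:fourier}
Let $L\ge1$, and let $a:[0,\infty)\to\mathbb C$ vanish beyond $3L$ and have supremum and total variation $O(1)$. The Fourier transform of $a(|x|)e^{2\pi i|x|}/|x|$ equals $e^{i\pi/4}\mu_a(|\xi|-1)+O(1)$, where
$$
\mu_a(s)=\int_0^\infty a(r)e^{-2\pi irs}\frac{dr}{\sqrt r}=O\big(\min(\sqrt L,|s|^{-1/2})\big).
$$
\end{lem}

\begin{proof}
The bound on $\mu_a$ follows by parts from $\sup_t|\int_0^tr^{-1/2}e^{-2\pi irs}dr|\le C|s|^{-1/2}$. With $s=|\xi|$, the transform is
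$$
\int_0^{2\pi}\!\!\int_0^\infty a(r)e^{2\pi ir(1-s\cos\alpha)}dr\,d\alpha=2\pi\int_0^\infty a(r)e^{2\pi ir}J_0(2\pi rs)\,dr .
$$
For $s<1/2$ the inner integral on the left is $O(1)$ by parts, and so is $\mu_a(s-1)$. For $s\ge1/2$, use $J_0(t)=\sqrt{2/(\pi t)}\cos(t-\pi/4)+O(\min(t^{-1/2},t^{-3/2}))$. The transform becomes
$$
s^{-1/2}\big(e^{i\pi/4}\mu_a(s-1)+e^{-i\pi/4}\mu_a(-s-1)\big)+O(1).
$$
Both $\mu_a(-s-1)$ and $(s^{-1/2}-1)\mu_a(s-1)$ are $O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Lemma \ref{lem:fourier} with $a(r)=a_0(r/L)-a_0(r)$ gives \eqref{eq:F1}. The function $(1-\Delta)^2\Gamma$ has the same form, with $a$ replaced by a linear combination of terms $a^{(l)}(r)r^{-l'}$, $l,l'\ge0$, $l+l'\le4$. These vanish for $r\le2$ and have supremum and variation $O(1)$. This gives \eqref{eq:F2}.

Let $\Vert f\Vert_*^2$ be the sum of $\sup|f|^2$ over the unit squares of the integer grid. The Sobolev inequality on each square gives $\Vert f\Vert_*\le C\Vert f\Vert_{\mathcal H^2}$, where $\mathcal H^s$ is the Sobolev space of order $s$. With high probability every unit square has at most $\log^2n$ nodes. The evaluation map $S:\mathcal H^2\to\mathbb C^n$ then has $\Vert S\Vert^2\le C\log^2n$. The matrix in \eqref{eq:S} is the composition of the dual map $\mathbb C^n\to\mathcal H^{-2}$, convolution by $g$ from $\mathcal H^{-2}$ to $\mathcal H^2$, and $S$. This proves \eqref{eq:S}.

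The matrix $H-(\Gamma(x_j-x_k))$ has $O(\log^2n)$ nonzero entries in each row and column. Those in an isolated row or column have modulus at most $\log n$. This gives the bound on its restrictions. The last two claims follow from this bound, \eqref{eq:F2}, \eqref{eq:S} and $\Vert\Gamma(x-\cdot)\Vert_*^2=O(\log n)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:field}]
\emph{The mean field.} Put $\mathcal Ku=\overline{e_\theta}\,\Gamma*(ue_\theta)$. This operator has Fourier multiplier $\hat\Gamma(\theta+\zeta)$. On $[0,L]^2$, $V_\theta u$ is given by the multiplier $\sqrt L\mu(L\zeta_\parallel)$, where $\zeta_\parallel=\theta\cdot\zeta$ and $\zeta_\perp=\theta^\perp\cdot\zeta$. For $|\zeta|\le1/2$ we have $||\theta+\zeta|-1-\zeta_\parallel|\le\zeta_\perp^2$. So by \eqref{eq:F1},
$$
\big|\hat\Gamma(\theta+\zeta)-e^{i\pi/4}\sqrt L\mu(L\zeta_\parallel)\big|\le C\big(1+L^{3/2}\zeta_\perp^2+\sqrt L\,1_{|\zeta|>1/2}\big).
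$$
Regularity gives $\hat u(\zeta)=\tO\big(\ell L(1+\ell|\zeta_\parallel|+L|\zeta_\perp|)^{-N}\big)$ for every fixed $N$. Integrating and using $\ell\ge n^c$, we get
\begin{equation}\label{eq:mean}
\mathcal Ku=e^{i\pi/4}V_\theta u+\tO(1)\quad\text{on }[0,L]^2 .
\end{equation}
Now let $u,u'$ be regular at scale $L$. Then so is $u'\mathcal Ku/\sqrt L$, by the decay of $\hat u$ and $|\hat\Gamma|\le C\sqrt L$. Applying \eqref{eq:mean} twice gives
\begin{equation}\label{eq:mean2}
\mathcal K(u'\mathcal Ku)=iV_\theta(u'V_\theta u)+\tO(\sqrt L).
\end{equation}

\emph{Sampling.} Replace the nodes by a Poisson process of intensity $1$ on the square. It has exactly $n$ points with probability at least $c/\sqrt n$, so high-probability statements transfer back. Let $f$ be deterministic, bounded and supported in $[1,L-1]^2$. The sum $\sum_{k\in\mathcal I}f(x_k)$ has mean $\pi_0\int f$. A unit square contains $O(\log^2n)$ isolated nodes. Squares whose two indices have given parities contribute independently. Hoeffding's inequality for each of these four classes gives
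\begin{equation}\label{eq:hoeff}
\Big|\sum_{k\in\mathcal I}f(x_k)-\pi_0\int f\Big|\le C\log^3n\,\Vert f\Vert_*
\end{equation}
with probability $1-O(e^{-\log^2n})$.

Let $g(x)=\sum_{k\in\mathcal I}\Gamma(x-x_k)(ue_\theta)(x_k)$. By \eqref{eq:hoeff}, $g(x)=\pi_0e_\theta(x)\mathcal Ku(x)+\tO(1)$ for each fixed $x$. Both $g$ and $e_\theta\mathcal Ku$ have Lipschitz constants polynomial in $n$. A net of polynomial size therefore makes the estimate uniform on the square. Replacing $\Gamma(x_j-x_k)$ by $h_{jk}$ changes the sum by $\tO(1)$. With \eqref{eq:mean}, this proves \eqref{eq:one} and shows that $g=\tO(\sqrt L)$ on the square.

The isolated nodes in the supports of $u$ and $u'$ are determined by disjoint regions, so they are independent. Condition on the former and apply \eqref{eq:hoeff} to $\Gamma(x-\cdot)u'g$. This gives
$$
\sum_{k'\in\mathcal I}\Gamma(x-x_{k'})(u'g)(x_{k'})=\pi_0\,\Gamma*(u'g)(x)+\tO(\sqrt L)=\pi_0\sum_{k\in\mathcal I}f_x(x_k)+\tO(\sqrt L),
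$$
where $f_x=ue_\theta\cdot\big[\Gamma*(u'\Gamma(x-\cdot))\big]$ is deterministic. By the Sobolev inequality and \eqref{eq:F2},
$$
\Vert f_x\Vert_*\le C\Vert u\Vert_\infty\sqrt L\,\Vert u'\Gamma(x-\cdot)\Vert_2=\tO(\sqrt L).
$$
A second use of \eqref{eq:hoeff} shows that the sum over $k'$ equals $\pi_0^2e_\theta(x)\mathcal K(u'\mathcal Ku)(x)+\tO(\sqrt L)$. A net again makes this uniform in $x$. Finally, $h_{k'k}=\Gamma(x_{k'}-x_k)$ for all pairs involved, and replacing $\Gamma(x_j-x_{k'})$ by $h_{jk'}$ costs $\tO(\sqrt L)$. With \eqref{eq:mean2}, this proves \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:seed}]
Fix $\kappa'<\kappa''<\kappa$ and an admissible family with $\min v_\phi>\kappa''$. Perturb the directions so that none is parallel to an axis, and shrink $\phi$ slightly. For some $\lambda<1$ we then have $|\phi|^2<\lambda$ and $|V\phi|^2-|\langle V\phi,\phi\rangle|^2/\lambda>\kappa''$ on $\Omega$.

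Let $\chi_0\in C_c^\infty((0,1)^2)$ take values in $[0,1]$ and equal $1$ on the union $E$ of the supports. Append the component $\chi_0\sqrt{\lambda-|\phi|^2}\,e^{iN\theta_1\cdot x}$, with direction $\theta_1$. Its image under $V_{\theta_1}$ tends to zero uniformly as $N\to\infty$. For large $N$ the enlarged family satisfies
\begin{equation}\label{eq:dist}
\min_d|V\phi-d\phi|^2>\kappa''\quad\text{on }\Omega .
\end{equation}
Indeed, on $E$ we now have $|\phi|^2=\lambda$, so the minimum is $|V\phi|^2-|\langle V\phi,\phi\rangle|^2/\lambda$. Outside $E$ the old components of $\phi$ vanish, so the minimum is at least the old $|V\phi|^2$.

Next append the components $\tau1_\Omega V_{\theta_l}g$ from \eqref{eq:bump}, with $\tau>0$ small, and for these put $f_l=\tau g$. Appending components cannot decrease the left side of \eqref{eq:dist}. Now $0<|\phi|<1$ on $\Omega$. Since $|\phi|$ is bounded below, the required inequalities survive small uniform perturbations of $\phi$ and $V\phi$.

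For each of the earlier components put $\tilde f_l=\pi^{-1}V_{\theta_l}\partial_{\theta_l}\phi_l$, a smooth function. Abel's identity $V_\theta^2f(x)=\pi\int_0^\infty f(x-t\theta)dt$ gives $V_{\theta_l}\tilde f_l=\phi_l$. If $x\in\Omega$ and $x-t\theta_l\notin\Omega$ with $t>0$, then $\tilde f_l(x-t\theta_l)=0$ by convexity. Hence $V_{\theta_l}(1_\Omega\tilde f_l)=\phi_l$ on $\Omega$.

Take $\chi=1$ on $[\delta,1-\delta]^2$ and put $f_l=\chi\tilde f_l$. A line of direction $\theta_l$ meets $\Omega\setminus[\delta,1-\delta]^2$ in length $O(\delta)$. So $|V_{\theta_l}((1_\Omega-\chi)f)|\le C\sqrt\delta\,\sup_\Omega|f|$ for every $f$. Thus $V_{\theta_l}f_l$ and $V_{\theta_l}(\chi V_{\theta_l}f_l)$ converge uniformly on $\Omega$ to $\phi_l$ and $V_{\theta_l}\phi_l$ as $\delta\to0$. A small $\delta$ gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cutnorm}]
Let $\xi_j$ be at most $n$ i.i.d.\ bounded real random functions on a space with finite measure $\lambda$. Symmetrization and the contraction principle \cite{LT} give
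\begin{equation}\label{eq:sym}
\EE\sup_{|\tau|\le1}\sum_j\Big|\int\xi_j\tau\,d\lambda\Big|\le n\sup_{|\tau|\le1}\EE\Big|\int\xi_1\tau\,d\lambda\Big|+C\int\big(n\EE\xi_1^2\big)^{1/2}d\lambda .
\end{equation}
Indeed, they bound the centered supremum by $C\,\EE\Vert\sum_j\varepsilon_j\xi_j\Vert_{L^1(\lambda)}$ with independent signs $\varepsilon_j$, and the Cauchy--Schwarz inequality finishes the estimate.

Put $Z=\Vert H'\Vert_{\infty\to1}$. Since $H'$ has zero diagonal, it is four times the average of its $I\times I^c$ blocks over all subsets $I$. To bound $\EE Z$, it thus suffices to treat one such block, whose row and column positions are independent. We may also treat separately the real and imaginary parts $f$ of $1_{r_*<|x|\le2L}\,e^{2\pi i|x|}/|x|$, using real test vectors. For every $y$ we have $n\EE f(x_1-y)^2\le C\rho\log n$. By Lemma \ref{lem:fourier}, convolution by $f$ has norm $O(\sqrt L)$ on $L^2$.

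Condition on the column positions and apply \eqref{eq:sym} with counting measure on the columns. The last term is $O(n\sqrt{\rho\log n})$. By duality, the first term equals
$$
n\sup_{|\tau|\le1}\sum_{k\notin I}\Big|\int_{[0,L]^2}f(x-x_k)\tau(x)\frac{dx}A\Big|.
$$
Apply \eqref{eq:sym} again with $d\lambda=dx/A$. The expectation of this expression is at most $Cn(n\sqrt L/A+\sqrt{\rho\log n})$. Hence $\EE Z\le Cn\sqrt{G_n}$.

Resampling $x_j$ changes $Z$ by at most twice the sum of the old and new values of $\sum_k|h'_{jk}|$. Given $x_j$, this is a sum of independent variables in $[0,4\sqrt n/L]$ with total mean $O(n/L)$. By Bernstein's inequality its $L^u$ norm is $O(n/L)$ for $u=\log n$. The differences $d_j$ of the Doob martingale of $Z$ obey the same bound. The inequality $\Vert\sum_jd_j\Vert_u^2\le(u-1)\sum_j\Vert d_j\Vert_u^2$, valid for martingale differences and $u\ge2$ \cite{Rio}, gives $\Vert Z-\EE Z\Vert_u\le Cn\sqrt{\rho\log n}$. By Markov's inequality, $Z-\EE Z$ exceeds $e^p$ times this bound with probability at most $n^{-p}$.
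\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:boundary}]
Let $N=\lfloor\log_4(1/(2\delta))\rfloor$. For $\alpha=4^{-1},\dots,4^{-N}$, take a smooth $\phi_\alpha$ with values in $[0,1]$, equal to $1$ on $[\frac18,\frac78]\times[\alpha,2\alpha]$ and compactly supported in $(0,1)\times(\frac34\alpha,3\alpha)$. These supports are disjoint. Use each $\phi_\alpha/\sqrt2$ twice, with the two directions of $-(\pm1,4\alpha)$. This is an admissible family, and it vanishes on $[0,1]\times[0,\delta]$.

For $x$ in that strip and a suitable sign, $\phi_\alpha(x+s(\pm1,4\alpha))=1$ for $\frac14\le s\le\frac38$. So $V_\theta\phi_\alpha(x)\ge1/8$ for one of the two directions, and $v\ge N/128$ on the strip. Build such a family for each side of $\Omega$.

Concatenate these four families, multiplied by $\sqrt{t/4}$, with the given family, multiplied by $\sqrt{1-t}$. The result is admissible. By convexity of $|\cdot|^2$, its function $v$ is at least the weighted average of the five functions $v$. Each of these is nonnegative by the Cauchy--Schwarz inequality. The claim follows.
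\end{proof}

\end{document}
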